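\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tb}{\widetilde b}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\sgn}{\operatorname{sign}}

\title{Maximal real algebraic hypersurfaces in $\RP^4$\\ from $\chi=\sigma$ to $\chi\sim-\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Hilbert's sixteenth problem singles out the real algebraic varieties whose real part has as much homology as possible, and asks how varied their topology can be. We study this question for hypersurfaces in $\RP^4$. All homology groups have coefficients in $\mathbb Z_2$. We write $H(M)$ and $\tH(M)$ for the total homology and total reduced homology of $M$, and $b(M)$ and $\tb(M)$ for their dimensions.

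\begin{defin}
Every real algebraic variety $X$ satisfies the Smith--Thom inequality $b(\R X)\le b(\mathbb CX)$. It is \emph{maximal} if equality holds. For a non-singular hypersurface of degree $m$, the right hand side is $m^3-4m^2+6m$ in $\RP^3$ and $m^4-5m^3+10m^2-10m+8$ in $\RP^4$.
\end{defin}

\begin{nota}
Let $X$ be a non-singular maximal hypersurface of even degree $m$ in $\RP^4$, and let $Y$ be the double covering of $\mathbb{CP}^4$ branched along $\mathbb CX$. The signature of $Y$ is
\[
\sigma_m=\tfrac1{24}(5m^4-20m^2+48).
\]
One of the two lifts of the complex conjugation makes $Y$ maximal (see \cite[Section 1]{Dem}). As in \cite{Dem}, its fixed point set is denoted by $\R Y_-$.
\end{nota}

\begin{thm}\textbf{(Rokhlin's congruence, \cite{Rok})}
One has $\chi(\R Y_-)\equiv\sigma_m \pmod{16}$.
\end{thm}

Demory \cite{Dem} proved that the Itenberg--Viro hypersurfaces in $\RP^4$ are maximal and satisfy $\chi(\R Y_-)=\sigma_m$. By modifying them, he obtained maximal hypersurfaces with $\sigma_m-\chi(\R Y_-)\sim m^4/4$, that is, $\chi(\R Y_-)\sim-\sigma_m/5$. Another modification gave maximal hypersurfaces with about $m^3/24$ more components than the bound $h^{3,0}+1$, which holds for primitive patchworking \cite{RS}. Here $h^{3,0}=\binom{m-1}4\sim m^4/24$. Betti numbers exceeding Hodge numbers in the leading term were obtained by Bihan \cite{Bih} with no maximality requirement, and by Arnal \cite{Arn} for families which are only asymptotically maximal.

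We improve both results of \cite{Dem}. First, we realize all the values allowed by Rokhlin's congruence in an interval which is asymptotically $[-\sigma_m,\sigma_m]$.

\begin{thm}\label{main}
Let $m\ge2$ be even, and let $\chi$ be an integer such that $\chi\equiv\sigma_m\pmod{16}$ and
\[
-\sigma_m+3m^3-8m^2-4m+20\ \le\ \chi\ \le\ \sigma_m .
\]
Then there is a non-singular maximal hypersurface of degree $m$ in $\RP^4$ with $\chi(\R Y_-)=\chi$. In particular, every number in $[0,\frac5{12}]$ is the limit of $(\sigma_m-\chi(\R Y_-))/m^4$ along a family of maximal hypersurfaces of all even degrees.
\end{thm}

Second, we raise the excess of components from order $m^3$ to order $m^4$. For even $d\ge2$, put $e_d=16\lfloor (d-4)^2/16\rfloor$.

\begin{thm}\label{comp}
For every $m\ge1$, there is a non-singular maximal hypersurface $X$ of degree $m$ in $\RP^4$ with
\[
b_0(\R X)\ \ge\ h^{3,0}+1+\sum_{2\le d<m,\ d\ \mathrm{even}}\frac{d\,e_d}{8}\ =\ \Big(\frac1{24}+\frac1{64}\Big)m^4+O(m^3).
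\]
\end{thm}

For maximal plane curves, the refined Ragsdale conjecture asserts that $\chi(\R Y_-)$ lies between the signature and its opposite, up to an additive constant (see \cite{BBR}). Theorem \ref{main} asymptotically fills the corresponding interval in $\RP^4$. We do not know whether maximal hypersurfaces can leave it: the Petrovsky--Oleinik inequality only gives $|\chi(\R Y_-)|\le\frac{115}{192}m^4+O(m^3)$. We do not claim that Theorem \ref{comp} is sharp.

Our method is the induction by small perturbations of Harnack \cite{Har} and Viro \cite{VirM}. As in \cite{IV,Dem}, hyperplane sections of even and odd degree play different roles. The curves of Section \ref{sB} come from Haas' theory \cite{Haa}, and are essentially those that produce the deviation $m^4/4$ in \cite{Dem}. The doubling of surfaces used for Theorem \ref{comp} goes back to Viro \cite{VirC}; see also \cite{Bih}. The new ingredient is to concentrate the topology of each surface of odd degree at a point where the adjacent surfaces of even degree are \emph{tangent} to a fixed plane. The auxiliary curves of the odd surface can then be reflected independently of each other, and this gives a further deviation of up to $m^4/6$.

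Section \ref{s2} describes the perturbation method, and Section \ref{s3} constructs the surfaces. Section \ref{s4} gives a maximality criterion, which is applied in Section \ref{s5}. Theorems \ref{main} and \ref{comp} are proved in Sections \ref{s6} and \ref{s7}.

\section{Constructing hypersurfaces by small perturbations}\label{s2}

From now on, varieties are identified with their real parts, and a form and its zero set may share a name. Non-singularity and transversality refer to real points. A variety is called maximal if its small generic perturbations are. Such a perturbation also removes the non-real singularities at the end of the construction.

\begin{nota}
If $f$ is a function or a form of even degree on a semi-algebraic set $M$, we put
\[
E(M,f)=\chi_c(M\cap\{f>0\})-\chi_c(M\cap\{f<0\}),
\]
where $\chi_c$ is the Euler characteristic with compact supports. This is the integral of $\sgn f$ with respect to $\chi_c$. It is additive and satisfies Fubini's theorem \cite{VirE}. It vanishes if $M$ is a circle on which $f$ has only simple zeros.
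\end{nota}

\begin{defin}
Let $f_0=1,f_1,\dots,f_k$ be non-singular forms in $n$ variables with $\deg f_i=i$, such that consecutive ones are transversal. Their \emph{chain} is the hypersurface of $\RP^n$ given by
\[
F=\sum_{i=0}^k\varepsilon_if_i\,y^{k-i},
\]
where $\varepsilon_0=1$ and each $\varepsilon_i>0$ is sufficiently small with respect to the forms and to all earlier choices.
\end{defin}

The next two lemmas are classical \cite{Har,VirM}.

\begin{lem}\label{floors}
The chain is non-singular. There is a homeomorphism from the hemisphere $\{y\ge0\}\subset\Sp^n$ to the cone $(\Sp^{n-1}\times[0,k])/(\Sp^{n-1}\times0)$, equal to the identity on the equator, which takes the sign of $F$ to the sign of
\[
\Phi(w,s)=(i-s)f_{i-1}(w)+(s-i+1)f_i(w),\qquad i-1\le s\le i .
\]
It moves $w$ arbitrarily little. It can be chosen to preserve a given hyperplane $\ell(w)=0$ which is transversal to the $f_i$ and to their consecutive intersections.
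\end{lem}

\begin{pf}
In polar coordinates on $\{y=1\}$, we have $F=\sum\varepsilon_ir^if_i(w)$. The $r$-axis splits into intervals of two kinds. On those of the first kind, one term dominates together with its derivatives in $w$, and the zero set is a cylinder over $\{f_i=0\}$. On those of the second kind, $F/(\varepsilon_{i-1}r^{i-1}+\varepsilon_ir^i)$ is $C^1$-close to $\Phi$ after a reparametrization of $r$. By transversality, $0$ is a regular value of $\Phi$ there, so the isotopy lemma applies.
\end{pf}

The part of the chain where $i-1\le s\le i$ is its $i$-th \emph{floor}. Away from $\{f_{i-1}f_i=0\}$, it is a graph close to $y=-\varepsilon_if_i/(\varepsilon_{i-1}f_{i-1})$. The last floor is such a graph away from $\{f_{k-1}=0\}$.

\begin{lem}\label{harnack}
Let $n=2$, and let $J_0,J_1\subset\RP^1$ be disjoint closed arcs, indexed modulo $2$. Suppose that $f_i$ has $i$ zeros in the interior of $J_i$ and that $f_{i-1}f_{i+1}>0$ on $J_i$. Then the chain is a maximal curve of the following shape.
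\begin{itemize}
\item Over each of the two arcs complementary to $J_0\cup J_1$, the floors are $k$ disjoint graphs, called \emph{sheets}.
\item Over $J_i$, for $1\le i<k$, the floors $i$ and $i+1$ form two \emph{folds}, which join the sheets $i$ and $i+1$ at either end of $J_i$, and $i-1$ empty ovals between the folds. These are the \emph{small} ovals.
\item The first floor is a graph over $J_0$, and the last floor is a graph over $J_k$.
\end{itemize}
\end{lem}

\begin{pf}
The floors $i$ and $i+1$ are governed by $\varepsilon_{i-1}f_{i-1}y^2+\varepsilon_if_iy+\varepsilon_{i+1}f_{i+1}$. On $J_i$, its discriminant is negative exactly in small intervals around the zeros of $f_i$. This gives $\binom{k-1}2$ small ovals and one more component.
\end{pf}

\section{Preliminaries: maximal surfaces and their intersections}\label{s3}

Let $[x_0:x_1:x_2:y]$ be coordinates on $\RP^3$. Put $W=\{y=0\}$, $W'=\{x_0=0\}$ and $\Gamma=W\cap W'$. We identify $\RP^3\setminus W'$ with $\R^3$ by setting $x_0=1$, denote the origin by $o$, and write $x=(x_1,x_2)$. The \emph{axes} are the $x_1$-axis and the $x_2$-axis of $W$. Let $J_0$ and $J_1$ be small arcs of $\Gamma$ around their respective directions.

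\begin{lem}\label{viro}\textbf{(cf. \cite{VirM})}
Let $S$ be the chain of forms $A_0,\dots,A_k$ on $W$ such that $A_{i-1}\cap A_i$ consists of $i(i-1)$ real points. Suppose that for $1\le i<k$ the curve $A_i$ has $\binom{i-1}2$ empty ovals, on whose closed disks $A_{i-1}A_{i+1}>0$. Then $S$ is maximal and $\chi(S)=(4k-k^3)/3$. It consists of $\binom{k-1}3$ spheres lying over these disks and of one more component.
\end{lem}

\begin{pf}
The $i$-th floor is $W$ blown up at $i(i-1)$ points and cut along circles, which gives $\chi(S)$. Over each disk, the floors $i$ and $i+1$ form a sphere. Hence $b(S)=4b_0(S)-\chi(S)\ge4+4\binom{k-1}3-\chi(S)=k^3-4k^2+6k$, and equality must hold.
\end{pf}

The lemma remains true if $A_k$ has a node outside $A_{k-1}$. Indeed, the last floor is a graph near the node, so smoothing the node changes $S$ by an isotopy.

\subsection{Standard surfaces}\label{sA}

Let $i\ge1$ and $t_i=\pm1$. Put $(u,v)=(x_1,x_2)$ if $i$ is even and $(u,v)=(x_2,x_1)$ if $i$ is odd. For $0\le j\le i$, take a monic polynomial $h_j(u)$ with $j$ simple real roots and degree $j$. The roots are chosen in the interval $t_i\cdot(1,2)$ if $i-j$ is odd, and in $-t_i\cdot(1,2)$ if $i-j$ is even. Let
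\[
A_i=\sum_j\varepsilon_jh_j(u)v^{i-j}
\]
be their chain, with its own small parameters. It is described by Lemma \ref{harnack}, and it is as close as we wish to the axis $v=0$. For each $1\le j<i$, one of the two folds between the sheets $j$ and $j+1$ closes off a thin region which reaches $\Gamma$ without crossing the line $u=0$. We call these $i-1$ regions the \emph{fingers} of $A_i$.

The curves $A_i$ and $A_{i+1}$ follow different axes, so they meet in a grid of $i(i+1)$ points near $o$. On the closed fingers of $A_i$ and on the disks of its small ovals, $A_{i\pm1}$ has the sign of $u^{i\pm1}$. The binary form $a_i=A_i|_\Gamma$ has $i$ simple zeros inside $J_i$, and has the sign of $v^i$ outside $J_i$.

\begin{lem}\label{curvesA}
(1) If $i$ is odd and $t_i=-1$, then $A_i>0$ inside all its fingers.

(2) Put $w_i=-t_i\lfloor i^2/2\rfloor$ and $w_0=0$. Then $E(\R^2,A_{i-1}A_i)=w_{i-1}+w_i$.
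\end{lem}

\begin{pf}
Between the floors $j$ and $j+1$, the sign of $A_i$ is that of $h_jv^{i-j}$, and the sign of $v$ is that of $-h_j/h_{j-1}$.

(1) For odd $j$, the finger lies to the right of all the roots, where $h_j>0$, and $i-j$ is even. For even $j$, it lies to the left of all the roots, where $h_j>0$ and $v>0$.

(2) We first show that $w_i$ equals $E(\R^2,A_i)$ for odd $i$ and $E(\R^2,uA_i)$ for even $i$. Integrate $\sgn A_i$ along the lines $u=\mathrm{const}$. A transversal line gives $0$ for odd $i$ and $-1$ for even $i$, and $E(\R,u)=0$. So only the tangencies matter. Each of them adds the sign of $A_i$ in the region which closes up there. There are two tangencies near each root of $h_j$, for $1\le j<i$. They cancel if $i-j$ is even. If $i-j$ is odd, each gives $-\sgn h_{j-1}=-t_i^{j-1}$, and has the weight $(\sgn u)^{i+1}=t_i^{i+1}$. The total is $-2t_i\sum_{j<i,\ i-j\ \mathrm{odd}}j=w_i$.

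Now let $A$ and $A'$ be the curves of even and odd degree among $A_{i-1},A_i$. The function $(\sgn A-1)(\sgn A'-\sgn x_1)$ is supported near the grid. After straightening the grid, it is a product of two functions of one variable, and the second has integral $0$. Expanding the product gives (2).
\end{pf}

\begin{defin}
The chain $S=\{g=0\}$ of $A_0=1,A_1,\dots,A_k$ is the \emph{standard surface} of degree $k$ with signs $t_1,\dots,t_k$. Its \emph{contraction} $S^\tau$ is given by $g^\tau=g(\tau x_0,x_1,x_2,y)$, where $0<\tau\le1$.
\end{defin}

The surface $S$ is maximal by Lemma \ref{viro}. The curve $D=S\cap W'$ is the chain of $a_0,\dots,a_k$, and Lemma \ref{harnack} applies to it. As $\tau\to0$, the surface $S^\tau$ tends to the cone over $D$ with vertex $o$.

By Lemma \ref{floors}, the part of $S\cap\R^3$ where $\pm y>0$ is a disjoint union of copies of the sets $\{\pm A_{i-1}A_i<0\}\subset\R^2$, of segments over the points of $A_{i-1}\cap A_i$, and of the affine curves $A_i$ with $i<k$. The last two families are the same for both signs. Therefore
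\begin{equation}\label{Ey}
E(S\cap\R^3,y)=-\sum_{i=1}^k(w_{i-1}+w_i).
\end{equation}

\begin{nota}
For a form $f$ in four variables, put $[f]=\{f>0\}\subset\Sp^3$. A \emph{quadrant} is a component of $\Sp^3\setminus\{x_0y=0\}$.
\end{nota}

If $g$ defines a non-singular surface $S$ of odd degree, then $[g]\cong\RP^3\setminus S$, and $H(S)\to H(\RP^3)$ has rank $3$. Duality gives
\begin{equation}\label{bg}
\tb([g])=b(S)-3 .
\end{equation}

\begin{lem}\label{quadrants}
For a standard surface of odd degree $k$, the space $\tH([g])$ is spanned by reduced cycles each of which lies in a single quadrant.
\end{lem}

\begin{pf}
Let $S^\circ=S\setminus(W\cup W')$. The curves $A_k$ and $D$ cross at $k$ points, so $\chi(S^\circ)=\chi(S)+k$. Over each finger of $A_i$ and each disk of a small oval of $A_i$ lies a component of $S^\circ$. It is formed by the floors $i$ and $i+1$ if $i<k$, and by the last floor if $i=k$. This gives $\sum_{i\le k}\binom i2=\binom{k+1}3$ components, of which $\binom{k-1}3$ are spheres. The first floor meets at least two other components. Thus
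\[
b(S^\circ)=2b_0+2b_2-\chi\ \ge\ 2\binom{k+1}3+4+2\binom{k-1}3-\frac{7k-k^3}3=k(k-1)^2+2 .
\]
The intersections of $[g]$ with the four quadrants are homeomorphic to the four sets $\{\pm g>0,\ \pm y>0\}\subset\R^3$. By the Mayer--Vietoris sequences of the two half-spaces, their reduced homology has total dimension $b(S^\circ)-2\ge k(k-1)^2$.

Glue these four pieces along $y=0$, and then along $x_0=0$. At each step, the kernel in reduced homology has dimension at most $\tb$ of the gluing locus. The first two loci are the sets $\{\pm A_k>0\}\subset\R^2$, which together contribute $(k-1)^2$. The last is $W'\setminus D$, which contributes $(k-1)(k-2)$. So the cycles in the quadrants span a space of dimension at least $(k-1)^3-(k-1)(k-2)=b(S)-3$. We conclude by (\ref{bg}).
\end{pf}

\subsection{Plane curves of even degree}\label{sB}

\begin{lem}\label{curvesB}
Let $d\ge2$ be even and let $e\in\{0,e_d\}$.

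(1) There is a maximal curve $B\subset W$ of degree $d$ with $B(o)>0$ and $E(W,B)=1-d^2/2+e$. Each axis meets $B$ in $d$ points, and these two sets lie on disjoint arcs of one oval.

(2) If $d\ge4$, there is a curve $B^\circ$ of degree $d$ whose only singularity is a node at $o$, with the following properties.
\begin{itemize}
\item Its quadratic part $q(x)$ is indefinite and has positive coefficients.
\item One component of its normalization passes successively through $d-2$ points of the $x_1$-axis, the branch at $o$ closer to that axis, the other branch, and $d-2$ points of the $x_2$-axis.
\item The arc between the two branches is a loop in $\{x_1\le0\le x_2\}$.
\item For small $\eta>0$, the curve $B^\circ+\eta x_0^d$ is isotopic to $B$, with the same signs.
\end{itemize}
\end{lem}

\begin{pf}
We use primitive combinatorial patchworking \cite{VirP} in the following form (see \cite{Haa,BBR}). The patchworked curve is the boundary of a ribbon surface built on the graph dual to the triangulation. It crosses the toric boundary at the end of each band dual to a primitive boundary segment. Some interior bands are twisted. The twist of a band depends on the signs at the four vertices of the two adjacent triangles. It is unchanged when the signs are multiplied by $\pm(-1)^{\alpha i+\beta j}$, and it changes when the sign of one vertex outside the common edge changes. Harnack's signs $\mu(i,j)=(-1)^{i(j+1)}$ give no twist.

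Choose a convex primitive triangulation of the triangle of degree $d$ containing the segment $i+j=2$. If $e=0$, use the signs $\mu$. The ribbon surface is planar, and its outer boundary meets all the boundary bands in their cyclic order.

If $e\ne0$, then $d\ge8$. Let $T$ be the triangle with vertices $a=(d-1,1)$, $b=(1,d-1)$ and $c=(2,3)$. The primitive segments joining $c$ to $a$, $b$ and $(1,1)$ give a convex subdivision of the part $i+j\ge2$, and we take a triangulation refining it. Multiply $\mu$ on $T$ by $(-1)^{j+1}$. This does not affect $a$, $b$, $c$, so exactly the bands dual to $[c,a]$ and $[c,b]$ become twisted. Turning over the part dual to $T$ shows that the ribbon surface is still planar. One boundary circle still meets, in their order, all the boundary bands outside $[a,b]$.

In both cases, let $B$ be the patchworked polynomial, and let $B^\circ$ be $B$ without its terms of degree less than $2$. The branches of $B^\circ$ at $o$ correspond to the two halves of the side $i+j=2$, and the branch closer to the $x_1$-axis corresponds to $[(2,0),(1,1)]$. The arc between them goes around the copy of $(1,1)$ whose sign differs from those of its neighbours. This copy lies in $\{x_1<0<x_2\}$. The curve $B$ is the smoothing of $B^\circ$ which detaches this loop, and so is $B^\circ+\eta x_0^d$.

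It remains to compute $E(W,B)$. By a lemma of Orevkov (see \cite[Lemma 2.1]{Dem}), it is the alternating count of the copies of simplices with all signs $+$, minus the same count for the sign $-$. Take the signs $\mu$. A triangle counts $+1$ if it has a vertex in $2\mathbb Z^2$, and $-1$ otherwise. An edge with such an even vertex counts $-2$ and an even vertex counts $4$; these numbers are halved for each side of the large triangle containing the simplex. Other simplices count $0$. So we may count $-1$ for each triangle, and $4$, $2$ or $1$ for each even point in the interior, on a side or at a corner. The total is $1-d^2/2$.

The triangle $T$ contains $(d-2)(d-5)$ triangles. It has $(d-2)/2$ even points on $[a,b]$ and $\binom{d/2-2}2+\frac d2-2-\lfloor\frac d4\rfloor$ interior even points. Its contribution is therefore $-d^2/2+5d-8-4\lfloor d/4\rfloor=-e_d/2$. Multiplying the signs by $(-1)^{j+1}$ replaces this contribution by its opposite.
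\end{pf}

\subsection{Admissible surfaces}

\begin{defin}
A form $G$ of even degree $d$ on $\RP^3$ is \emph{adapted} if it satisfies (a), (b) and (c) below. It is \emph{admissible} if it also satisfies (d).
\begin{enumerate}
\item[(a)] Either $G(o)>0$ and $G$ is transversal to $W$ (the \emph{transversal type}), or $G$ is transversal to $W$ outside $o$ and
\[
G=y+q(x)+O(|x|^3+|x||y|+y^2)
\]
at $o$, where $q$ is an indefinite quadratic form with positive coefficients (the \emph{tangent type}).
\item[(b)] Each axis meets $G\setminus\{o\}$ in $d$ points for the transversal type, and in $d-2$ points for the tangent type.
\item[(c)] For small $\eta>0$, the section $Z$ of $G$ by the plane $P=\{y+\eta x_1=0\}$ is a maximal curve. The fibres of the projection $[x_1:x_2]\colon Z\to\Gamma$ over the directions of the axes lie on disjoint arcs of one oval.
\item[(d)] The surface $G$ is non-singular and maximal, $G\cap W$ lies in one component of $G$, and the other ovals of $Z$ are null-homologous in $G$.
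\end{enumerate}
\end{defin}

\begin{lem}\label{tangent}
For every even $d\ge2$ and $e\in\{0,e_d\}$, there is an admissible form $G$ of tangent type and degree $d$ with $E(P,G)=1-d^2/2+e$.
\end{lem}

\begin{pf}
For $d=2$, take $G=x_0y+q$. Let $d\ge4$. For small $c>0$, the line $\lambda=\{x_2=-c\}$ meets $B^\circ$ in $d$ points. They all lie on the distinguished component, outside the loop. Choose auxiliary coordinates on $W$ in which $\lambda$ is the axis followed by the curves of odd degree of Section \ref{sA}, and in which $B^\circ>0$ on the segment $|u|\le2$ of $\lambda$. Construct $A_1,\dots,A_{d-1}$ in these coordinates. The chain $G$ of $A_0,\dots,A_{d-1},B^\circ$ is maximal by Lemma \ref{viro}. Since $A_{d-1}(o)\ne0$, rescaling $G$ and multiplying $y$ by a non-zero constant gives (a). Property (b) is clear.

The curve $Z$ is a smoothing of $B^\circ$, modelled near $o$ on the hyperbola $q=\eta x_1$. One branch of this hyperbola closes up the loop. Hence $Z$ is isotopic to $B$ and $E(P,G)=E(W,B)$. The other branch arrives along the tangent closer to the $x_1$-axis, crosses this axis, touches the $x_2$-axis at $o$, and leaves along the other tangent. This proves (c).

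The last floor of $G$ is a graph over the complement of a thin neighbourhood of $\lambda$, which is a disk. This disk meets every component of $B^\circ$, and contains the loop and all the components other than the distinguished one. This proves (d).
\end{pf}

\subsection{Intersecting a standard surface with an adapted surface}

\begin{prop}\label{inter}
Let $G$ be adapted of degree $d$. Let $S$ be a standard surface of degree $k$, constructed after $G$ with sufficiently small $J_0,J_1$, and let $\tau$ be sufficiently small. For the tangent type, assume that $k$ is odd and $t_k=-1$. Then $S^\tau$ and $G$ meet transversally along a maximal curve $C$, and
\[
E(S^\tau,G)=\begin{cases}\chi(S)+k\,(E(P,G)-1)&\text{for the transversal type,}\\ E(S\cap\R^3,y)+k\,E(P,G)&\text{for the tangent type.}\end{cases}
\]
If $G$ is admissible, then $C$ lies in one component of $G$, and all components of $C$ but at most one are null-homologous in $G$.
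\end{prop}

\begin{pf}
Let $\pi$ be the projection of $G$ from $o$ to $W'$. For the tangent type, we first blow up $G$ at $o$. Put $\nu=d$ for the transversal type and $\nu=d-1$ for the tangent type. Over a neighbourhood of $J_0\cup J_1$ in $W'$, the map $\pi$ is a trivial covering of degree $\nu$. This follows from (b) and, near the exceptional circle, from the expression
\[
\pi(\theta,r)=(\theta,-rq(\theta)+O(r^2))
\]
in polar coordinates, because $q>0$ on $J_0\cup J_1$.

Over an arc of $\Gamma\setminus(J_0\cup J_1)$, every $a_i/a_{i-1}$ has the sign of $x_1$. So all the sheets of $D$ lie on the same side of $\Gamma$ as the line $P\cap W'$. Their preimages under $\pi$ are small perturbations of $\pi^{-1}(\Gamma)$ which smooth its nodes, if any, in the same way as $Z$. Hence the preimage of each sheet is isotopic to the part of $Z$ over the same arc, and the isotopy respects the branches of the covering at both ends.

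By Lemma \ref{harnack} and (c), the curve $\pi^{-1}(D)$ contains the following ovals.
\begin{itemize}
\item There are $k$ copies of each of the $\binom{d-1}2$ ovals of $Z$ which miss the two fibres in (c).
\item There are $\nu$ lifts of each of the $\binom{k-1}2$ small ovals of $D$.
\item Let $1\le i<k$. There are $\nu-1$ arcs of $Z$ which join consecutive branches over $J_i$ without passing over $J_{i+1}$. The copies of such an arc over the sheets $i$ and $i+1$ are joined by folds at both ends, and form an oval.
\end{itemize}
For the transversal type, $C$ is isotopic to $\pi^{-1}(D)$, and we have found
\begin{equation}\label{genus}
k\binom{d-1}2+d\binom{k-1}2+(d-1)(k-1)=\frac{kd(k+d-4)}2+1
\end{equation}
ovals. This is the genus of $C$.

For the tangent type, the cone over $D$ cuts on $G$ a curve with an ordinary $k$-fold point at $o$ and tangent cone $a_k=0$. The ovals listed above avoid $o$. Over $J_1$, the last floor of $D$ is close to $y=-\varepsilon_ka_k/(\varepsilon_{k-1}a_{k-1})$. Its $k-1$ arcs between consecutive zeros of $a_k$ lift to $k-1$ loops at $o$. In these directions $a_{k-1}>0$, and $y<0$ on $G$ near $o$. So the loops lie in the $k-1$ narrow sectors where $a_k>0$.

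Since $y=O(|x|^2)$ on $G$, passing to $\tau>0$ replaces the multiple point by a small copy of the affine curve $A_k$. By Lemma \ref{curvesA}(1), the fingers of $A_k$ occupy the same $k-1$ sectors, so each loop closes up into an oval. With the $\binom{k-1}2$ small ovals of $A_k$, we reach the number (\ref{genus}) again.

In both cases $C$ has a further component, which meets the preimage of the first floor over $J_0$. So $C$ is maximal. Every oval counted above is isotopic to an oval of $Z$ missing the two fibres, or lies in a neighbourhood of an arc or of a point. Moreover, $C$ is close to $G\cap W$. This proves the last assertion.

To compute $E(S^\tau,G)$, cut $S^\tau$ along a sphere around $o$ whose radius is a large multiple of $\tau$. The cutting circles and their collars contribute $0$. The inner part contributes $\chi(S\cap\R^3)=\chi(S)$ for the transversal type, and $E(S\cap\R^3,y)$ for the tangent type. The outer part contributes as much as the cone over $D$ without its vertex. As $\chi_c(D)=0$, this is the integral over $D$ of $\psi(\ell)=E(\ell,G)$, where $\ell$ is a line through $o$.

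Over $J_0\cup J_1$, the lines are transversal to $G$ and $\psi=0$. The only exceptions occur for the tangent type, where $\psi=-1$ at the $k$ points of $D\cap\Gamma$. Over the complementary arcs, each sheet contributes as much as the line $P\cap W'$, by the isotopy above. So the integral over $D$ is $k$ times the integral over this line, which is $E(P,G)-\sgn G(o)$.
\end{pf}

\section{A maximality criterion for $3$-manifolds}\label{s4}

For transversal non-singular forms $f,h$ on $\Sp^3$ with a common zero, put
\[
\K(f,h)=\ker\big(\tH([f])\to\tH([f]\cup[h])\big),\qquad \I(f,h)=\operatorname{im}\big(\tH([f]\cap[h])\to\tH([f])\big).
\]
The linking number is a perfect pairing between $\tH([f])$ and $\tH([-f])$. The Mayer--Vietoris sequence and Alexander duality give
\begin{equation}\label{dual}
\K(f,h)\subset\I(f,h),\qquad \K(f,h)=\I(-f,-h)^\perp .
\end{equation}

\begin{prop}\label{crit}
Let $X\subset\RP^4$ be the chain of forms $g_0,\dots,g_m$, where each $S_k=\{g_k=0\}$ with $k\ge1$ is a maximal surface. Suppose that the following conditions hold.
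\begin{enumerate}
\item[(i)] Let $2\le k\le m$, and let $g$ and $G$ be the forms of odd and even degree among $g_{k-1},g_k$. The curve $C=S_{k-1}\cap S_k$ is maximal and lies in one component of $G$. All its components but at most one are null-homologous in $G$. The map $\tH([g]\cap\{G=0\})\to\tH([g])$ is zero.
\item[(ii)] For $2\le k<m$ and $\epsilon=\pm1$, one has $\K(\epsilon g_k,\epsilon g_{k-1})=\K(\epsilon g_k,\epsilon g_{k+1})$.
\end{enumerate}
Then $X$ is maximal.
\end{prop}

\begin{pf}
In the model of Lemma \ref{floors}, let $U_k^\epsilon=\{\epsilon\Phi>0,\ s\le k\}$. The sets $U_1^\epsilon$ are contractible. The part of $U_k^\epsilon$ where $s\ge k-1$ projects onto $[\epsilon g_{k-1}]\cup[\epsilon g_k]$ with convex fibres, and this projection is a homotopy equivalence. Hence
\[
H(U_k^\epsilon,U_{k-1}^\epsilon)=H([\epsilon g_{k-1}]\cup[\epsilon g_k],[\epsilon g_{k-1}]),
\]
and the connecting homomorphism factors through $\K(\epsilon g_{k-1},\epsilon g_k)$. For $k=2$, this space is zero. For $k\ge3$, it equals $\K(\epsilon g_{k-1},\epsilon g_{k-2})$, which dies in the part of $U^\epsilon_{k-1}$ where $s\ge k-2$. So all connecting homomorphisms vanish, and the Mayer--Vietoris sequence of $\R^4$ gives
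\[
b(X\cap\R^4)=1+\tb(U_m^+)+\tb(U_m^-)=1+\sum_{k=2}^mn_k,\qquad n_k=\sum_\epsilon\dim H(U_k^\epsilon,U_{k-1}^\epsilon).
\]

By Lefschetz duality for the sectors $\{\epsilon G\ge0,\ \epsilon g\le0\}$, the expression for $n_k$ is symmetric in $g_{k-1}$ and $g_k$. Using excision and the antipodal map, we get
\[
n_k=\sum_\epsilon\dim H([g],[g]\cap\{\epsilon G\ge0\})=\dim H([g],[g]\cap\{G=0\}).
\]
The set $[g]\cap\{G=0\}$ is homeomorphic to $G\setminus C$, so (i) gives $n_k=\tb([g])+\tb(G\setminus C)$. Next, $b(G\setminus C)=b(G)+b(C)-2\rho$, where $\rho$ is the rank of $H(C)\to H(G)$. By (i), we have $\rho\le2$ and $b(C)=k(k-1)(2k-5)+4$. With (\ref{bg}), this yields
\[
n_k\ge b(S_{k-1})+b(S_k)+b(C)-8=(k-1)^4-(k-2)^4 .
\]
Thus $b(X\cap\R^4)\ge(m-1)^4+1$.

This is the Smith--Thom bound for a generic affine hypersurface of degree $m$, so $\rho=2$ at every step. In particular, the class of $C$ in $H_1(G)$ is non-zero. This class is dual to the hyperplane class. Hence $S_m$ contains a loop which is non-trivial in $\RP^3$ when $m$ is even, and the same is automatic when $m$ is odd. The class of $S_m$ in $H_2(X)$ is also dual to the hyperplane class, so it meets this loop non-trivially. Therefore $H(S_m)\to H(X)$ has rank at least $3$. Since $\dim H(X,S_m)=b(X\cap\R^4)$, we obtain
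\[
b(X)\ge(m-1)^4+1-b(S_m)+6=m^4-5m^3+10m^2-10m+8 .
\]
\end{pf}

\section{The construction for $3$-manifolds}\label{s5}

Fix $m$. For every even $d$ with $2\le d\le m$, choose an admissible form $g_d$ of degree $d$. We require all these forms to be of the same type. Then choose small arcs $J_0,J_1$. For every odd $k\le m$, choose signs $t_1,\dots,t_k$ with $t_k=-1$, independently for different $k$. Construct the corresponding standard surface, and let $g_k$ define its contraction for a sufficiently small $\tau$.

\begin{prop}\label{max}
The chain of $g_0=1,g_1,\dots,g_m$ is maximal.
\end{prop}

\begin{pf}
We check the conditions of Proposition \ref{crit}. The assertions about $C$ follow from Proposition \ref{inter}.

\emph{Surfaces of odd degree.} Let $g=g_k$ with $k$ odd, and let $G$ be an adjacent form of positive degree. Let $L_\pm\subset\tH([g])$ be spanned by the reduced cycles lying in a single quadrant where $\pm x_0y>0$, if the type is tangent. If the type is transversal, let $L_+$ be spanned by the reduced cycles lying in any single quadrant, and put $L_-=0$. Contraction preserves the quadrants, so $L_++L_-=\tH([g])$ by Lemma \ref{quadrants}.

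Before contracting, choose finitely many generating cycles, and chains bounded by them in their quadrants. For small $\tau$, property (a) shows that the contracted chains for $L_\pm$ lie in $[\pm G]$. Thus $L_\pm\subset\K(g,\pm G)$. Applying the antipodal map, we also get $\K(-g,G)+\K(-g,-G)=\tH([-g])$. By (\ref{dual}), it follows that
\[
\I(g,G)\cap\I(g,-G)=0 .
\]
The image of $\tH([g]\cap\{G=0\})$ lies in this intersection, which completes the proof of (i). Moreover, the inclusions $L_\pm\subset\K(g,\pm G)\subset\I(g,\pm G)$ must be equalities. The spaces $L_\pm$ are the same for both adjacent forms, and $\K(-g,-G)$ is the antipodal image of $\K(g,-G)$. This proves (ii) for odd $k$.

\emph{Surfaces of even degree.} Let $G=g_k$ with $k$ even, and let $g=g_{k\pm1}$. Fix a small $\delta>0$ depending only on $G$. Then the function $y$ on $\{G=0\}\subset\Sp^3$ has no critical point with $|y|\le\delta$, except for the two lifts of $o$ in the tangent case. The form $g$ is close to a power of $y$, uniformly in $\tau$, so it has the sign of $y$ where $|y|\ge\delta$. We claim that there is a contractible set $\Lambda\subset[-g]$ such that
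\begin{equation}\label{onto}
\tH([G]\cap\Lambda)\to\tH([G]\cap\{y<\delta\})\quad\text{is surjective.}
\end{equation}
Assume this, and let $\I_0$ be the image of $\tH([G]\cap\{y<\delta\})$ in $\tH([G])$. Then
\[
\I_0\subset\K(G,-g)\subset\I(G,-g)\subset\I_0 .
\]
So $\K(G,-g)$ and $\I(G,-g)$ do not depend on $g$. Neither does $\K(G,g)$, by antipodal symmetry, nor $\K(-G,-g)=\I(G,g)^\perp$. This proves (ii).

For the transversal type, the cap $\{y\le-\delta\}$ satisfies (\ref{onto}). For the tangent type, apply Morse theory to $y$ on the manifold with boundary $\{G\ge0\}$. At the lift of $o$ with $x_0=-1$, the gradient of $y$ points outwards, and the homotopy type of the sublevel set does not change. At the lift with $x_0=1$, one $1$-cell is attached. In a small box around this point, $[G]\cap\{y<\delta\}$ is contractible. So the cell may be taken to be any arc in this set joining the two local components of $[G]\cap\{y\le-\delta\}$. These correspond to the two components of $\{q>0\}$.

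Choose a closed sector $\Theta$ of directions inside $\{x_1<0<x_2\}$, whose interior contains all the directions of this region with $q\le0$. The arcs $J_0,J_1$ are small, so they avoid $\Theta$, and $a_i$ has the sign $(-1)^i$ on $\Theta$. Hence the form $D=g|_{W'}$, which has odd degree, is negative for $x\in\Theta\setminus0$ and $y\le0$. By homogeneity, it is negative for $x\in\Theta\setminus0$ and $y\le c|x|$, for some $c>0$.

Start from the cap, below a point on one boundary ray of $\Theta$ where $q$ is much larger than $\delta$. Go up to $y=0$, follow the ray inwards to a very small radius $r$, and go up to $y=cr$. Cross $\Theta$ at this radius and height, and return to the cap in the same way along the other ray. By (a), this arc lies in $[G]\cap\{y<\delta\}$, and it joins the two local components. Let $\Lambda$ be the union of the cap and of the vertical segments joining the points of the arc to the cap. This set is contractible and satisfies (\ref{onto}). The form $D$ is negative on the compact union of these segments, so $\Lambda\subset[-g]$ for small $\tau$.
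\end{pf}

\section{Euler characteristic computations and proof of Theorem \ref{main}}\label{s6}

\begin{lem}\label{euler}
Let $m$ be even, and let $F$ be the chain of forms $g_0,\dots,g_m$ in four variables. Then
\[
E(\RP^4,F)=1-\sum_{k<m,\ k\ \mathrm{odd}}\big(E(S_k,g_{k-1})+E(S_k,g_{k+1})\big).
\]
\end{lem}

\begin{pf}
The Euler characteristic of a compact $3$-manifold is half that of its boundary. Hence the hyperplane at infinity contributes $0$, and $E(\RP^4,F)=\chi(U_m^+)-\chi(U_m^-)$. The corresponding difference for $U_0^\pm$ is $1$. Furthermore,
\[
\chi(U_k^\epsilon)-\chi(U_{k-1}^\epsilon)=\chi([\epsilon g_k])-\chi([\epsilon g]\cap[\epsilon G]),
\]
where $g$ and $G$ are the forms of odd and even degree among $g_{k-1},g_k$. The first term does not depend on $\epsilon$. The second is half of $\chi([\epsilon g]\cap\{G=0\})+\chi(\{g=0\}\cap[\epsilon G])$, and the first of these summands does not depend on $\epsilon$, by antipodal symmetry. Since $\{g=0\}\subset\Sp^3$ is a double covering of the surface $S\subset\RP^3$ defined by $g$, the $k$-th step adds $-E(S,G)$.
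\end{pf}

\noindent\textbf{Proof of Theorem \ref{main}:}
Apply Proposition \ref{max} to the forms of Lemma \ref{tangent}, with a choice $e(d)\in\{0,e_d\}$ for each $d$. Put $e(0)=0$. For odd $k$, let $T_k$ be the set of indices $i<k$ such that $t_i=+1$ in the surface of degree $k$. Since $\lfloor(i-1)^2/2\rfloor+\lfloor i^2/2\rfloor=i(i-1)$, Proposition \ref{inter} and (\ref{Ey}) give, for $d=k\pm1$,
\[
E(S_k,g_d)=\frac{k-k^3}3+8\sum_{i\in T_k}\Big\lfloor\frac{i^2}4\Big\rfloor+k\Big(1-\frac{d^2}2+e(d)\Big).
\]
This also holds for $k=1$ and $d=0$. As $\sigma_m=2+\frac53\sum_{k<m,\ k\ \mathrm{odd}}(k^3-k)$, Lemma \ref{euler} yields
\[
1+E(\RP^4,F)=\sigma_m-16N,\qquad N=\sum_{k<m,\ k\ \mathrm{odd}}\bigg(\sum_{i\in T_k}\Big\lfloor\frac{i^2}4\Big\rfloor+k\,\frac{e(k-1)+e(k+1)}{16}\bigg).
\]
The real parts of the two real structures on $Y$ have Euler characteristics $1\pm E(\RP^4,F)$. Since $\sigma_m\equiv2\pmod8$, only the first satisfies Rokhlin's congruence. Hence $\chi(\R Y_-)=\sigma_m-16N$.

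Each term of the sequence $\lfloor i^2/4\rfloor=1,2,4,6,9,\dots$ is at most one more than the sum of the previous terms. So the sum over $T_k$ takes every integer value between $0$ and
\[
N_k=\sum_{i<k}\Big\lfloor\frac{i^2}4\Big\rfloor=\frac{(k^2-1)(2k-3)}{24}.
\]
For $d=k\pm1\ge2$, we have $ke_d/16\le k(k-3)^2/16\le N_k$ if $k\ge3$, and $e_2=0$. So changing one $e(d)$ changes $N$ by at most $\sum_kN_k$. Consequently, $N$ takes every integer value between $0$ and its maximum $N_{\max}$.

For odd $k\ge3$, we have $e_{k-1}+e_{k+1}=2(k-3)(k-5)$. Therefore
\[
2\sigma_m-16N_{\max}=4+\sum_{3\le k<m,\ k\ \mathrm{odd}}(18k^2-32k-2)=3m^3-8m^2-4m+20,
\]
which gives the stated interval.\hfill$\square$

\section{Maximal $3$-manifolds with many components}\label{s7}

\subsection{Doubling a standard surface}

\begin{prop}\label{double}
For every even $d\ge2$, there is an admissible surface of transversal type and degree $d$ with $1+\binom{d-1}3+de_d/8$ components.
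\end{prop}

\begin{pf}
Let $B$ be given by Lemma \ref{curvesB}(1) with $e=e_d$. As a form on $\RP^3$ independent of $y$, it is adapted of transversal type. Let $S=\{g=0\}$ be a contracted standard surface of degree $n=d/2$, as in Proposition \ref{inter}. Put $K=S\cap\{B\le0\}$, $S_+=S\cap\{B\ge0\}$ and $C=K\cap S_+$. We show that $G=g^2-\varepsilon B$ has the required properties for small $\varepsilon>0$.

\emph{The map $H(K)\to H(S)$ has rank $1$.} The set $K$ lies in the conical part of $S$, so this map factors through $H(D)$. The curve $D$ lies in one component of $S$ by Lemma \ref{viro}. Its small ovals bound the disks of $S$ lying over the fingers of the curves $A_i$ with $i<n$. It remains to show that no $1$-cycle of $K$ projects to a cycle involving the other component of $D$.

The axes cut $W$ into two regions. In each of them, an even number of arcs of $B$ join the two axes, because $d$ is even. There are two such arcs altogether, so one region contains none. Since $B(o)>0$, no path in $\{B\le0\}$ crosses this region from one axis to the other. So a cycle of $K$ cannot run along a whole sheet of $D$ over the corresponding arc of $\Gamma\setminus(J_0\cup J_1)$. These sheets belong to the component in question, which proves the assertion.

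\emph{Maximality.} The surface $G$ is a double covering of $S_+$ branched along its boundary, and the closed components of $S_+$ are spheres. So $\chi(G)=2\chi(S_+)$ and $b(G)=2b(S_+)$. We have $b(S_+)=\dim H(S,K)=b(S)+b(K)-2$ and $b(K)\ge b(C)/2$. Hence $b(G)\ge2b(S)+b(C)-4$. As $S$ and $C$ are maximal, the right hand side is $d^3-4d^2+6d$, and $G$ is maximal. By Proposition \ref{inter},
\[
\chi(G)=\chi(S)+E(S,B)=2\chi(S)+n\Big(e_d-\frac{d^2}2\Big)=\frac{4d-d^3}3+ne_d .
\]
The identity $4b_0=b+\chi$ gives the number of components.

\emph{Admissibility.} Let $A=S\cap W$ be the contracted curve $A_n$. It meets $B$ in $2n^2$ points, none of which lies on a small oval. So $A\cap\{B\ge0\}$ consists of $\binom{n-1}2$ small ovals near $o$ and $n^2$ arcs. The curve $G\cap W$ has two ovals for each small oval and one for each arc. Their number is $\binom{d-1}2+1$, so this curve is maximal.

By Lemma \ref{harnack}, one of the arcs contains the $n$ points of $A$ on the axis $u=0$ and, further on, its $n$ points on the axis $v=0$. On the corresponding oval of $G\cap W$, the two resulting sets of $d$ points lie on disjoint arcs. Since $g(o)\ne0$, this proves (a), (b) and (c).

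The last floor of $S$ contains a graph over the complement $\Omega$ of a thin neighbourhood of the axis $u=0$. We identify this graph with the disk $\Omega$. It contains the disks of the small ovals of $A$, which lie in $S_+$, and the other $n^2-1$ arcs. By Lemma \ref{curvesB}(1), it also contains an arc $\alpha$ of $B$ passing through all the points of $A\cap B$. Each of the $n^2-1$ arcs, closed up along $\alpha$, bounds a chain in $\Omega$. The preimage in $G$ of the part of this chain where $B\ge0$ is bounded by the corresponding oval. So all ovals of $G\cap W$ but the distinguished one are null-homologous. Finally, all the arcs meet $\alpha$, and the small ovals can be joined to the distinguished arc inside $S_+$, near $o$. Hence $G\cap W$ lies in one component of $G$, which proves (d).
\end{pf}

\subsection{Proof of Theorem \ref{comp}}

\begin{pf}
Apply Proposition \ref{max} to the surfaces of Proposition \ref{double}, and let $X$ be the resulting maximal hypersurface. Let $1\le k<m$. Let $R$ be a component of $\Sp^3\setminus\{g_k=0\}$ such that, on the closure of $R$, both $g_{k-1}$ and $g_{k+1}$ have the sign opposite to that of $g_k$ on $R$. By Lemma \ref{floors}, $R$ gives a bounded component of $\R^4\setminus X$, and different pairs $(k,R)$ give different components.

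There are at least $b_0(S_k)-1$ such regions $R$. If $k$ is odd, each sphere of $S_k$ bounds a ball near $o$, where $g_{k\pm1}>0$, and $g_k$ has opposite signs on the two lifts of this ball. If $k$ is even, each component of $S_k$ which misses $W$ is the outer boundary of a bounded component of $(\RP^3\setminus W)\setminus S_k$. On the two lifts of the latter, $g_k$ has the same sign, while $g_{k\pm1}$ have the sign of $y$. In both cases, one of the two lifts is suitable.

The bounded components of $\R^4\setminus X$ are as numerous as the components of $X$ contained in $\R^4$, and one more component of $X$ meets the hyperplane at infinity. Hence
\[
b_0(X)\ge1+\sum_{k=1}^{m-1}(b_0(S_k)-1)=1+\binom{m-1}4+\sum_{2\le d<m,\ d\ \mathrm{even}}\frac{d\,e_d}8 .
\]
Since $e_d=d^2+O(d)$, the last sum is $m^4/64+O(m^3)$.
\end{pf}

\end{document}
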